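\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\supp}{\mathop{\rm supp}}
\renewcommand{\div}{\mathop{\rm div}\nolimits}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{On a short proof of the renormalization and uniqueness criteria for linear transport equations with discontinuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Let $a(x)$ be a bounded measurable solenoidal field on $\R^n$. We give a short proof of Panov's theorem that all locally square integrable generalized solutions of $u_t+a\cdot\nabla u=0$ are renormalized exactly when the operator $a\cdot\nabla$ is essentially skew-adjoint. The same condition characterizes uniqueness for the forward and the backward Cauchy problems taken together. The necessity is read off from solutions of the form $e^{\lambda t}w(x)$, and the sufficiency is obtained by using the resolvent in place of a mollifier. Neither semigroups nor approximations of the field are needed. The original uniqueness criterion mentions only the forward problem, and in that form it is false for $n\ge3$. We prove the exact criterion of forward uniqueness and include an explicit counterexample.
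\end{abstract}

\section{Introduction}\label{sec1}

This note is concerned with the transport equation
\begin{equation}\label{eq}
u_t+a(x)\cdot\nabla_x u=0
\end{equation}
in the half-space $\Pi=(0,+\infty)\times\R^n$, with the initial condition
\begin{equation}\label{ini}
u(0,x)=u_0(x).
\end{equation}
We assume that $a\in L^\infty(\R^n,\R^n)$ and $\div a=0$ in $\D'(\R^n)$. For Sobolev and $BV$ fields the problem is well posed in the class of bounded solutions, by the results of DiPerna and Lions \cite{DiL} and Ambrosio \cite{Amb}. Without such regularity uniqueness can be lost \cite{Aiz,Dep}, and one looks for a description of the fields for which it survives.

We follow the terminology of Panov \cite{Pa15}. Put $\bar\Pi=[0,+\infty)\times\R^n$ and
$$
Lf=f_t+a\cdot\nabla_xf .
$$

\begin{definition}\label{def1}
Given $u_0\in L^1_{loc}(\R^n)$, a generalized solution (g.s.) of (\ref{eq}), (\ref{ini}) is a function $u\in L^1_{loc}(\bar\Pi)$ such that
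\begin{equation}\label{gs}
\int_\Pi u\,Lf\,dtdx+\int_{\R^n}u_0(x)f(0,x)\,dx=0
\end{equation}
for every $f\in C_0^\infty(\bar\Pi)$ or, equivalently, for every $f\in C_0^1(\bar\Pi)$.
\end{definition}

\begin{definition}\label{def2}
A g.s. $u$ is renormalized if $g(u)$ is a g.s. with initial function $g(u_0)$ whenever $g\in C(\R)$, $g(u)\in L^1_{loc}(\bar\Pi)$ and $g(u_0)\in L^1_{loc}(\R^n)$.
\end{definition}

We say that \emph{forward uniqueness} holds if (\ref{eq}), (\ref{ini}) has at most one g.s. in $L^2_{loc}(\bar\Pi)$ for each $u_0$. \emph{Backward uniqueness} is the same property for the field $-a$, which corresponds to the change $t\to-t$.

Let $L^2$ be the real Hilbert space $L^2(\R^n)$, with scalar product $(\cdot,\cdot)_2$, norm $\|\cdot\|_2$ and identity operator $E$. Since $\int a\cdot\nabla(\varphi\psi)\,dx=0$ for $\varphi,\psi\in C_0^1(\R^n)$, the operator $\varphi\mapsto a\cdot\nabla\varphi$ with domain $C_0^1(\R^n)$ is skew-symmetric in $L^2$. Its closure $A$ therefore satisfies $-A\subset A^*$. It is called skew-adjoint if $-A=A^*$.

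We shall prove the following statement.

\begin{theorem}\label{main}
(i) The operator $A$ is skew-adjoint if and only if every g.s. $u\in L^2_{loc}(\bar\Pi)$ with $u_0\in L^2_{loc}(\R^n)$ is renormalized.

(ii) The operator $A$ is skew-adjoint if and only if both forward and backward uniqueness hold.

(iii) Forward uniqueness holds if and only if $A^*$ has no positive eigenvalue.
\end{theorem}

\begin{remark}\label{rem1}
Part (i) is exactly \cite[Theorem~1.1(i)]{Pa15}, and part (ii) contains the sufficiency in \cite[Theorem~1.1(ii)]{Pa15}. As printed, that theorem also claims that forward uniqueness alone makes $A$ skew-adjoint. \emph{We do not prove this claim, because it is false for every $n\ge3$}; see Section~\ref{sec5}. Parts (ii) and (iii) are its corrected forms. The gap lies in the case $d_-=0$ of the proof of \cite[Theorem~6.3]{Pa15}. There renormalization is verified for the semigroup solutions of the reversed equation, whereas it is needed for all its solutions with bounded $L^2$ norm.
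\end{remark}

The role of the two directions of time is known. Bouchut and Crippa \cite{BoCr} related two-sided uniqueness to renormalization and to the density of smooth functions in a space-time graph norm. For solutions with locally bounded norm $\|u(t,\cdot)\|_2$, the analogues of (ii) and (iii) were obtained by Panov \cite[Theorem~3.3, Corollary~3.1]{Pa25} in an abstract setting. Gusev, Korobkov, Panov and Zamana \cite[Theorem~1.2]{GKPZ} proved the analogues of (i) and (ii) for such solutions and compactly supported fields of class $L^2$. In that setting they also showed that forward and backward uniqueness are equivalent for $n=2$, and gave a bounded field in $\R^3$ for which they are not.

Our contribution is the proof. The argument of \cite{Pa15} first treats smooth fields by characteristics and the commutator lemma of \cite{DiL}. It then passes to the limit along mollified fields, using the Dunford--Pettis, Stone and Trotter--Kato theorems. After that it proves that the extended operator $\partial_t+a\cdot\nabla_x$ is essentially skew-adjoint in $L^2(\R^{n+1})$, and continues the solution to negative times. Mollified fields, the group of solutions and an extended operator also appear in \cite{GKPZ}, while \cite{Pa25} rests on maximal extensions and the Lumer--Phillips theorem. None of these is used below. We regularize the given solution by the resolvent of $A^*$. This produces no commutator and retains the initial condition, so the ordinary chain rule applies.

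The individual devices are not new. Lemma~\ref{lem1} collects the classical facts behind von Neumann's criterion and the Yosida approximation, see \cite{Yos}. The derivation of a chain rule from density in a graph norm is as in \cite{BoCr}. The solutions $e^{\lambda t}w$ were used to disprove uniqueness in \cite{Pa25}. We also renormalize them, and conclude by the cut-off computation made for smooth fields in \cite[Theorem~2.1]{Pa15}. The second solution in Theorem~\ref{th2} comes from the projection argument of J.-L.~Lions \cite{Lio}. No result of these works is assumed.

\section{The resolvent and the chain rule}\label{sec2}

\begin{lemma}\label{lem1}
(i) Suppose that $A^*$ has no positive eigenvalue. Then for $\varepsilon>0$ the operator $(E-\varepsilon A)^{-1}$ and its adjoint $J_\varepsilon=(E-\varepsilon A^*)^{-1}$ are contractions defined on all of $L^2$, and $J_\varepsilon v\to v$ as $\varepsilon\to0$ for each $v\in L^2$.

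(ii) The operator $A$ is skew-adjoint if and only if $A^*$ has no nonzero real eigenvalue.
\end{lemma}

\begin{proof}
(i) For $v\in D(A)$ we have $(Av,v)_2=0$, whence $\|v-\varepsilon Av\|_2^2=\|v\|_2^2+\varepsilon^2\|Av\|_2^2$. As $A$ is closed, the range of $E-\varepsilon A$ is closed. Its orthogonal complement is $\ker(E-\varepsilon A^*)=\{0\}$. Thus $(E-\varepsilon A)^{-1}$ is a contraction on $L^2$, and so is its adjoint $J_\varepsilon$. On the dense subspace $D(A^*)$ we have $J_\varepsilon v-v=\varepsilon J_\varepsilon A^*v\to0$, and the convergence extends to $L^2$ because $\|J_\varepsilon\|\le1$.

(ii) If $A^*=-A$ and $A^*w=\lambda w$, then $\lambda\|w\|_2^2=-(Aw,w)_2=0$. Conversely, suppose that there is no nonzero eigenvalue, and let $v\in D(A^*)$. By (i), $v+A^*v=z-Az$ for some $z\in D(A)$. Since $-Az=A^*z$, this reads $A^*(v-z)=-(v-z)$. Hence $v=z\in D(A)$, and $A^*=-A$.
\end{proof}

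\begin{lemma}\label{lem2}
If $v\in D(A)$, $g\in C_0^1(\R)$ and $\varphi\in C_0^1(\R^n)$, then
\begin{equation}\label{chain}
\int_{\R^n}g(v)\,a\cdot\nabla\varphi\,dx=-\int_{\R^n}g'(v)(Av)\varphi\,dx .
\end{equation}
\end{lemma}

\begin{proof}
For $v\in C_0^1(\R^n)$ this is the identity $\int a\cdot\nabla(g(v)\varphi)\,dx=0$. In general, take $v_k\in C_0^1(\R^n)$ such that $v_k\to v$ in $L^2$ and a.e., and $Av_k\to Av$ in $L^2$. By dominated convergence the left-hand sides of (\ref{chain}) converge and $g'(v_k)\varphi\to g'(v)\varphi$ in $L^2$. So (\ref{chain}) passes to the limit.
\end{proof}

\section{Main theorem: the necessity}\label{sec3}

Both proofs of this section start from one observation: \emph{if $A^*w=\lambda w$, then $e^{\lambda t}w(x)$ is a g.s. of class $L^2_{loc}(\bar\Pi)$ with initial function $w$}. Indeed, for $f\in C_0^1(\bar\Pi)$ we have $(w,Af(t,\cdot))_2=\lambda(w,f(t,\cdot))_2$, and therefore
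$$
\int_\Pi e^{\lambda t}w\,Lf\,dtdx=\int_\Pi w\,(e^{\lambda t}f)_t\,dtdx=-\int_{\R^n}w(x)f(0,x)\,dx .
$$

\begin{theorem}\label{th1}
If every g.s. $u\in L^2_{loc}(\bar\Pi)$ with $u_0\in L^2$ is renormalized, then $A$ is skew-adjoint.
\end{theorem}

\begin{proof}
Let $A^*w=\lambda w$, $\lambda\ne0$. By assumption $e^{2\lambda t}w^2$ is a g.s., so $2\lambda w^2+\div(aw^2)=0$ in $\D'(\R^n)$. Fix $\rho\in C_0^\infty(\R^n)$ with $\rho\ge0$, $\rho(0)=1$. The test function $\rho(x/R)$ gives
$$
2\lambda\int_{\R^n}w^2\rho(x/R)\,dx=\frac1R\int_{\R^n}w^2\,a\cdot(\nabla\rho)(x/R)\,dx .
$$
Since $aw^2$ is integrable, letting $R\to\infty$ we get $w=0$. It remains to apply Lemma~\ref{lem1}(ii).
\end{proof}

\begin{theorem}\label{th2}
If forward uniqueness holds, then $A^*$ has no positive eigenvalue.
\end{theorem}

\begin{proof}
Let $A^*w=\lambda w$, $\lambda>0$. For $f\in C_0^1(\bar\Pi)$ the condition $\div a=0$ gives $2\int_\Pi fLf\,dtdx=\int_\Pi L(f^2)\,dtdx=-\|f(0,\cdot)\|_2^2$. Expanding the square, we obtain
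$$
\int_\Pi(\lambda f-Lf)^2\,dtdx\ge\lambda\|f(0,\cdot)\|_2^2 .
$$
Hence $\lambda f-Lf\mapsto(w,f(0,\cdot))_2$ is a well-defined bounded linear functional on a subspace of $L^2(\Pi)$. By the Riesz theorem, applied in the closure of this subspace, there is $z\in L^2(\Pi)$ such that
$$
\int_\Pi z\,(\lambda f-Lf)\,dtdx=(w,f(0,\cdot))_2\qquad\forall f\in C_0^1(\bar\Pi).
$$
Replacing $f$ by $e^{\lambda t}f$ turns $\lambda f-Lf$ into $-e^{\lambda t}Lf$. Thus $e^{\lambda t}z\in L^2_{loc}(\bar\Pi)$ is a g.s. with initial function $w$. By uniqueness it equals $e^{\lambda t}w$, that is, $z(t,x)=w(x)$ a.e. in $\Pi$. As $z\in L^2(\Pi)$, this forces $w=0$.
\end{proof}

\section{Main theorem: the sufficiency}\label{sec4}

Suppose that $A^*$ has no positive eigenvalue; by Lemma~\ref{lem1}(ii) this includes the skew-adjoint case. Let $u\in L^2_{loc}(\bar\Pi)$ be a g.s. with $u_0\in L^2_{loc}(\R^n)$. For a cut-off function $\chi\in C_0^1(\bar\Pi)$ put
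$$
v=\chi u,\qquad h=u\,L\chi,\qquad v_0=\chi(0,\cdot)u_0 .
$$
Then $v_0\in L^2$ and $v,h\in L^2(\Pi)=L^2((0,+\infty),L^2)$. Applying $J_\varepsilon$ for each fixed $t$, we define $v_\varepsilon=J_\varepsilon v$ and $h_\varepsilon=J_\varepsilon h$. By Lemma~\ref{lem1}(i) and dominated convergence in $t$, as $\varepsilon\to0$
\begin{equation}\label{conv}
v_\varepsilon\to v,\quad h_\varepsilon\to h\ \mbox{ in }L^2(\Pi),\qquad J_\varepsilon v_0\to v_0\ \mbox{ in }L^2 .
\end{equation}
Moreover, $v_\varepsilon(t,\cdot)\in D(A^*)$ for a.e. $t$, and $A^*v_\varepsilon=(v_\varepsilon-v)/\varepsilon\in L^2(\Pi)$.

\begin{lemma}\label{lem3}
After a change on a null set, $v_\varepsilon(t,x)$ is absolutely continuous in $t\ge0$ for a.e. $x$, and
\begin{equation}\label{strong}
\partial_tv_\varepsilon=A^*v_\varepsilon+h_\varepsilon\ \mbox{ a.e. in }\Pi,\qquad v_\varepsilon(0,\cdot)=J_\varepsilon v_0 .
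\end{equation}
\end{lemma}

\begin{proof}
Take $f=\chi(t,x)\eta(t)\varphi(x)$ in (\ref{gs}), with $\eta\in C_0^1([0,+\infty))$ and $\varphi\in C_0^1(\R^n)$. This gives
$$
\int_0^{+\infty}\big[(v,\varphi)_2\,\eta'+(v,A\varphi)_2\,\eta+(h,\varphi)_2\,\eta\big]dt+(v_0,\varphi)_2\,\eta(0)=0 .
$$
The left-hand side is continuous in $\varphi$ for the graph norm of $A$, so the identity holds for all $\varphi\in D(A)$. Choose $\varphi=(E-\varepsilon A)^{-1}\psi=J_\varepsilon^*\psi$, where $\psi\in L^2$. Then $A\varphi=(\varphi-\psi)/\varepsilon$, and so
$$
(v,A\varphi)_2=(v_\varepsilon-v,\psi)_2/\varepsilon=(A^*v_\varepsilon,\psi)_2 .
$$
Since $\psi$ is arbitrary, we arrive at the equality in $L^2$
$$
\int_0^{+\infty}\big[v_\varepsilon\eta'+(A^*v_\varepsilon+h_\varepsilon)\eta\big]dt+\eta(0)J_\varepsilon v_0=0 .
$$
Put $V(t)=J_\varepsilon v_0+\int_0^t(A^*v_\varepsilon+h_\varepsilon)\,ds$. After integration by parts the last equality becomes $\int_0^{+\infty}(v_\varepsilon-V)\eta'\,dt=0$. Here $\eta'$ is an arbitrary continuous function with compact support in $[0,+\infty)$, hence $v_\varepsilon=V$ a.e. By Fubini's theorem the integral defining $V$ can be taken pointwise for a.e. $x$, which proves the lemma.
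\end{proof}

The two sufficiency statements correspond to two choices of $\chi$.

\begin{theorem}\label{th3}
If $A$ is skew-adjoint, then every g.s. $u\in L^2_{loc}(\bar\Pi)$ with $u_0\in L^2_{loc}(\R^n)$ is renormalized.
\end{theorem}

\begin{proof}
Fix $f\in C_0^1(\bar\Pi)$ and take $\chi=1$ in a neighborhood of $\supp f$ in $\bar\Pi$. Let first $g\in C_0^1(\R)$. We integrate $\partial_t(g(v_\varepsilon)f)$ over $\Pi$, using (\ref{strong}) with $A^*=-A$:
$$
\int_\Pi\big[g(v_\varepsilon)f_t+g'(v_\varepsilon)(h_\varepsilon-Av_\varepsilon)f\big]dtdx+\int_{\R^n}g(J_\varepsilon v_0)f(0,x)\,dx=0 .
$$
For a.e. $t$ we have $v_\varepsilon(t,\cdot)\in D(A^*)=D(A)$. So Lemma~\ref{lem2} applies to the term with $Av_\varepsilon$ and yields
$$
\int_\Pi g(v_\varepsilon)Lf\,dtdx+\int_{\R^n}g(J_\varepsilon v_0)f(0,x)\,dx=-\int_\Pi g'(v_\varepsilon)h_\varepsilon f\,dtdx .
$$
Let $\varepsilon\to0$ and use (\ref{conv}). The right-hand side tends to zero, because $g'$ is bounded and $h_\varepsilon f\to hf=0$ in $L^1(\Pi)$. On the left, $g$ is Lipschitz and $\chi=1$ on $\supp f$. Therefore
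\begin{equation}\label{ren}
\int_\Pi g(u)Lf\,dtdx+\int_{\R^n}g(u_0)f(0,x)\,dx=0 .
\end{equation}
By uniform approximation, (\ref{ren}) holds for all continuous $g$ with compact support. If $g$ is any function admitted in Definition~\ref{def2}, apply this to $g_k(r)=g(r)\max(1-|r|/k,0)$. Since $g_k\to g$ pointwise and $|g_k|\le|g|$, dominated convergence gives (\ref{ren}) for $g$.
\end{proof}

\begin{theorem}\label{th4}
If $A^*$ has no positive eigenvalue, then forward uniqueness holds.
\end{theorem}

\begin{proof}
By linearity it suffices to show that a g.s. $u\in L^2_{loc}(\bar\Pi)$ with $u_0=0$ vanishes. For $R>0$ take
$$
\chi=\zeta^2,\qquad\zeta=\max\big(R-(\|a\|_\infty+1)t-\sqrt{1+|x|^2},\,0\big).
$$
Then $\chi\in C_0^1(\bar\Pi)$, $\chi=0$ for $t\ge R$, and $L\chi\le-2\zeta$.

By Lemma~\ref{lem1}(i), $\|z\|_2\le\|z-\delta A^*z\|_2$ for all $z\in D(A^*)$ and $\delta>0$. Squaring, and letting $\delta\to0$ after division by $\delta$, we see that $(A^*z,z)_2\le0$. As $v_0=0$, (\ref{strong}) now gives
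$$
0\le\tfrac12\|v_\varepsilon(R,\cdot)\|_2^2=\int_0^R(A^*v_\varepsilon+h_\varepsilon,v_\varepsilon)_2\,dt\le\int_0^R(h_\varepsilon,v_\varepsilon)_2\,dt .
$$
In the limit $\varepsilon\to0$ we obtain
$$
0\le\int_\Pi u^2\chi\,L\chi\,dtdx\le-2\int_\Pi u^2\zeta^3\,dtdx .
$$
Thus $u=0$ a.e. on the set $\{\zeta>0\}$, and these sets exhaust $\Pi$ as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) follows from Theorems~\ref{th1} and \ref{th3}, and part (iii) from Theorems~\ref{th2} and \ref{th4}. Applied to the field $-a$, part (iii) says that backward uniqueness holds if and only if $A^*$ has no negative eigenvalue. Together with Lemma~\ref{lem1}(ii) this gives part (ii).
\end{proof}

\begin{remark}\label{rem2}
The same proof works for solenoidal fields $a\in L^2(\R^n,\R^n)$, which include those of \cite{GKPZ}. Here one takes $u_0\in L^2$, solutions of class $L^\infty_{loc}([0,+\infty),L^2)$, and Lipschitz functions $g$ in Definition~\ref{def2}. Three changes are needed. In Section~\ref{sec4} let $\chi$ depend on $t$ only, with $\zeta=\max(R-t,0)$ in Theorem~\ref{th4}. In Theorem~\ref{th1} use $|w|$ instead of $w^2$, since now $a|w|$ is integrable. In Theorem~\ref{th2} apply uniqueness to $\int_0^te^{\lambda s}(z(s,\cdot)-w)\,ds$. This function is continuous in $t$ with values in $L^2$, and it is a g.s. with zero data, as one sees by using the test functions $\int_t^{+\infty}f(s,x)\,ds$ for the g.s. $e^{\lambda t}(z-w)$.
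\end{remark}

\section{The case of one-sided uniqueness}\label{sec5}

This section justifies Remark~\ref{rem1} and is not needed for Theorem~\ref{main}.

\begin{theorem}\label{th5}
For each $n\ge3$ there is a bounded solenoidal field on $\R^n$ such that (\ref{eq}), (\ref{ini}) has at most one g.s. for every $u_0$, even in $L^1_{loc}(\bar\Pi)$, but $A$ is not skew-adjoint.
\end{theorem}

As in the examples of Aizenman \cite{Aiz} and Depauw \cite{Dep}, the field acts on infinitely many dyadic scales within a finite layer. It refines a checkerboard by shears, in the manner of Bressan \cite{Bre}. Earlier examples of one-sided uniqueness are given in \cite[Remark~3.6]{BoCr} for a non-autonomous field and in \cite{GKPZ} for an autonomous one. The version below can be checked by hand.

\begin{proof}
\emph{The field.} Write $x=(s,y)\in\R\times\R^{n-1}$. Let $e_k$ be the first coordinate vector of $\R^{n-1}$ for odd $k$ and the second one for even $k$. Put $r_k(y)=(-1)^{\lfloor2^ky\cdot e_k\rfloor}$ for $k\ge0$, and
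$$
c_k=\tfrac12(1-r_{k-1}r_{k+1}),\qquad P_k=r_{k-1}r_k,\qquad s_k=-2^{1-k}\qquad(k\ge1).
$$
The function $c_k$ takes the values $0$ and $1$ and depends only on $y\cdot e_{k+1}$. Define
$$
a(s,y)=\begin{cases}(1,\,c_k(y)e_k),& s_k\le s<s_{k+1},\ k\ge1,\\ (1,\,0),& s<-1\ \mbox{ or }\ s\ge0.\end{cases}
$$
This field is bounded. It is solenoidal because, for each $i$, its component $a_i$ does not depend on $x_i$.

\emph{A solution that is not renormalized.} The shear $\Phi_k^\tau(y)=y+\tau c_k(y)e_k$ preserves $c_k$ and the Lebesgue measure, and its inverse is $\Phi_k^{-\tau}$. The function $P_k$ changes sign under the shift by $2^{-k}e_k$, and $s_{k+1}-s_k=2^{-k}$. Hence
\begin{equation}\label{step}
P_k\circ\Phi_k^{s_k-s_{k+1}}=(-1)^{c_k}P_k=r_{k-1}r_{k+1}P_k=P_{k+1}.
\end{equation}
Let $U(s,y)$ be equal to $P_1(y)$ for $s<-1$, to $P_k(\Phi_k^{s_k-s}(y))$ for $s_k\le s<s_{k+1}$, and to $0$ for $s\ge0$. Given $\varphi\in C_0^1(\R^n)$, put $m_k=\int P_k(y)\varphi(s_k,y)\,dy$. The integral of $Ua\cdot\nabla\varphi$ over $\{s<-1\}$ is $m_1$. By a change of variables and (\ref{step}), its integral over $\{s_k<s<s_{k+1}\}$ is
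$$
\int_{\R^{n-1}}P_k(y)\int_{s_k}^{s_{k+1}}\frac{d}{ds}\varphi\big(s,\Phi_k^{s-s_k}(y)\big)\,ds\,dy=m_{k+1}-m_k .
$$
Consequently $\int Ua\cdot\nabla\varphi\,dx=\lim m_k$. This limit is zero, since
$$
2m_k=\int_{\R^{n-1}}P_k(y)\big[\varphi(s_k,y)-\varphi(s_k,y+2^{-k}e_k)\big]dy=O(2^{-k}).
$$
Thus $\div(aU)=0$, and $u(t,x)=U(x)$ is a bounded g.s. with initial function $U$. On the other hand, $U^2$ is the indicator function of $\{s<0\}$. The same computation with $1$ in place of each $P_k$ gives $\int U^2a\cdot\nabla\varphi\,dx=\int\varphi(0,y)\,dy$. So $\div(aU^2)\ne0$ and $u^2$ is not a g.s. By Theorem~\ref{th3}, $A$ is not skew-adjoint.

\emph{Uniqueness.} Let $u$ be a g.s. with $u_0=0$, extended by zero to $t<0$. Then $u_t+\div_x(au)=0$ in $\D'(\R^{n+1})$. We use the following fact.

\smallskip
$(*)$ \emph{Let $b\in\R^n$, and let $\Omega\subset\R^n$ be an open set with $\Omega-\tau b\subset\Omega$ for all $\tau\ge0$. If $au=bu$ a.e. in $\R\times\Omega$, then $u=0$ a.e. in $\R\times\Omega$.}
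\smallskip

Indeed, for $f\in C_0^\infty(\R\times\Omega)$ the equation shows that the integral $\int u(t,x)f(t+\tau,x+\tau b)\,dtdx$ has zero derivative in $\tau\ge0$. It vanishes for large $\tau$, and hence for $\tau=0$.

Taking $b=(1,0)$ and $\Omega=\{s<s_1\}$ in $(*)$, we get $u=0$ for $s<s_1$. Suppose that $u=0$ for $s<s_k$. On each of the slabs $S=\{j<2^{k+1}y\cdot e_{k+1}<j+1\}$, $j\in\Z$, the function $c_k$ has a constant value $c$. Therefore $(*)$ applies with $\Omega=(-\infty,s_{k+1})\times S$ and $b=(1,ce_k)$. The slabs cover $\R^{n-1}$ up to a null set, so $u=0$ for $s<s_{k+1}$. By induction $u=0$ for $s<0$. But then $au=(1,0)u$ a.e. in $\R^{n+1}$, and $(*)$ with $\Omega=\R^n$ gives $u=0$.
\end{proof}

\end{document}
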